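\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\B{{\mathbb B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\fl}{\lfloor s\rfloor}

\begin{document}
\title[Off-center spherical maximal functions]{On the critical exponent of off-center spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the maximal operator over the dilates of all unit spheres centered in a compact set $T\subset\R^n$ of Minkowski dimension $s$. For every $2\le s<n-1$ we find the critical Lebesgue exponent, closing in this range a gap left by Chang, Dosidis, and Kim. For $s<2$ we find it outside two intervals of total length $O(1/n)$. The method also gives the optimal integrability of the projections of a fractal measure onto lines.
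\end{abstract}
\maketitle

\section*{Introduction}

The mean of a function over the sphere with center $c\in\R^n$ and radius $t>0$ is
\[
Af(c,t)=\frac1{\omega_{n-1}}\int_{\Sp^{n-1}}f(c+t\theta)\,d\sigma(\theta),
\]
where $\sigma$ is surface measure and $\omega_{n-1}=\sigma(\Sp^{n-1})$. By theorems of Stein~\cite{St} for $n\ge3$ and Bourgain~\cite{Bo} for $n=2$, the operator $f\mapsto\sup_{t>0}|Af(\cdot,t)|$ is bounded on $L^p(\R^n)$ exactly when $p>\frac n{n-1}$. Much later work concerns larger families of surfaces. For concentric axis-parallel ellipsoids see \cite{HZ}, \cite{Ch}, and \cite{LLO}. For spherical means integrated against fractal measures see \cite{Mi}, \cite{Ob}, \cite{IKSTU}, and \cite{HKL}.

Chang, Dosidis, and Kim~\cite{CDK} allowed the center to move. To a compact set $T\subset\R^n$ they associated the operators
\[
S_Tf(x)=\sup_{u\in T}\,\sup_{t>0}|Af(x+tu,t)|,\qquad M_Tf(x)=\sup_{u\in T}|Af(x+u,1)|,
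\]
which we consider on $C_c(\R^n)$. The choice $T=\{0\}$ gives Stein's operator. For $T=\Sp^{n-1}$ the spheres pass through $x$, and Nikodym sets for spheres rule out all $L^p$ bounds with $p<\infty$. One therefore assumes that the upper Minkowski dimension $\dim T$ is at most some $s<n-1$.

\begin{definition}
The critical exponent $p_n(s)$ is the infimum of those $p$ for which $S_T$ is bounded on $L^p(\R^n)$ for every compact $T$ with $\dim T\le s$.
\end{definition}

Using the fractal Strichartz estimates of Cho, Ham, and Lee~\cite{CHL}, it was proved in \cite{CDK} that for $n\ge3$
\begin{equation}\label{old}
p_n(s)\le 1+\Big[n-1-s+\max\Big(0,\min\Big(1,\frac{2s-n+3}4\Big)\Big)\Big]^{-1}.
\end{equation}
The examples in \cite{CDK} do not match \eqref{old} in general, and the value of $p_n(s)$ was left open. The $L^2$ estimates of Harris~\cite{Ha} can be used to improve \eqref{old} for small $s$. None of these upper bounds is smaller than $1+\frac1{n-s}$.

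Our aim is to compute $p_n(s)$. We call a Borel measure $\mu$ \emph{$\alpha$-dimensional} if $\mu(B(z,r))\le r^\alpha$ for all $z$ and all $0<r\le1$. For $\alpha>1$ put
\[
q_*(\alpha)=\min\Big\{k+1,\ 1+\frac{k-1}{k-\alpha}\Big\},\qquad k=\lceil\alpha\rceil,
\]
the second entry being infinite when $\alpha=k$. The function $q_*$ is continuous and nondecreasing, and $k<q_*(\alpha)\le k+1$. We write $p'$ for the exponent conjugate to $p$. The basic estimate is the following.

\begin{theorem}\label{t1}
Let $n\ge4$, $1<\alpha\le n-2$, and $p>q_*(\alpha)'$. There is $C=C(n,\alpha,p)$ such that
\begin{equation}\label{main}
\|Af\|_{L^p(\mu)}\le C\|f\|_{L^p(\R^n)}
\end{equation}
for all $f\in C_c(\R^n)$ and all $\alpha$-dimensional measures $\mu$ on $\R^n\times[1,2]$.
\end{theorem}

For $0<\gamma<1$ let $C_\gamma\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $2^{-1/\gamma}$ that contains $0$ and $1$, and let $C_0=\{0\}$. The set
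\[
T_s=[0,1]^{\fl}\times C_{s-\fl}\times\{0\}\subset\R^n
\]
has dimension $s$, and it turns out to be extremal.

\begin{theorem}\label{t2}
Let $n\ge4$ and $2\le s<n-1$. Then
\[
p_n(s)=q_*(n-s)'=1+\max\Big\{\frac1{n-\fl},\ \frac{s-\fl}{n-\fl-1}\Big\}.
\]
More precisely, $S_T$ is bounded on $L^p(\R^n)$ when $\dim T\le s$ and $p$ exceeds this number, while $S_{T_s}$ is unbounded for every smaller $p$.
\end{theorem}

\begin{remark}
This is strictly smaller than the bound \eqref{old} unless $s$ is an integer with $s\ge\frac{n+1}2$. It is strictly smaller than $1+\frac1{n-s}$ whenever $s$ is not an integer.
\end{remark}

Below $s=2$ tangencies between spheres change the answer.

\begin{theorem}\label{t3}
We have
\begin{align*}
p_n(s)&=\frac n{n-1}&&\text{if $n\ge5$ and }\ 0\le s<1-\frac2{n-2},\\
p_n(s)&=\frac{2n-1}{2n-3}&&\text{if $n\ge7$ and }\ 1\le s<2-\frac6{2n-7}.
\end{align*}
\end{theorem}

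Thus Stein's range survives when the center moves in a set of dimension almost one. Figure~\ref{F1} compares the old and new ranges.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.9cm,y=0.5cm]
\draw[->] (0,1)--(8.7,1) node[right]{$s$};
\draw[->] (0,1)--(0,10) node[left]{$p'$};
\foreach \m in {0,...,8} {\node[below] at (\m,1) {\small\m};}
\foreach \m in {2,...,9} {\node[left] at (0,\m) {\small\m};}
\draw[densely dotted] (0,9)--(3,6)--(5,5)--(8,2);
\draw[blue,thick] (0,9)--(0.714,9) (1,8.5)--(1.455,8.5);
\foreach \m in {2,...,7} {\draw[blue,thick]
 plot[domain=0.01:1,samples=60] ({\m+\x},{min(10-\m,1+(8-\m)/\x)});}
\end{tikzpicture}
\caption{The conjugate exponent $p_9(s)'$ given by Theorems~\ref{t2} and~\ref{t3} (solid) and the bound \eqref{old} (dotted). Boundedness holds below the curves.}\label{F1}
\end{center}
\end{figure}

The proof of Theorem~\ref{t1} has two further consequences. The first improves the range $p>1+\frac1{n-s}$ obtained for $M_T$ in \cite{CDK}.

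\begin{corollary}\label{C1}
Let $3\le s\le n-2$ and $\dim T\le s$. Then $M_T$ is bounded on $L^p(\R^n)$ for $p>1+1/q_*(n-s)$. If $s-\fl\le1-\frac1{n-\fl}$, in particular if $s$ is an integer, this exponent equals $1+\frac1{n+1-\fl}$ and cannot be lowered for $T=T_s$.
\end{corollary}

For a measure $\mu$ on $\R^n$ and $e\in\Sp^{n-1}$, let $\mu_e$ be the image of $\mu$ under $z\mapsto z\cdot e$.

\begin{corollary}\label{C2}
Let $1<\alpha\le n-1$ and $1\le q<q_*(\alpha)$. Every compactly supported $\alpha$-dimensional measure $\mu$ on $\R^n$ satisfies
\begin{equation}\label{proj}
\int_{\Sp^{n-1}}\|\mu_e\|_{L^q(\R)}^q\,d\sigma(e)<\infty .
\end{equation}
For each $q>q_*(\alpha)$ there is such a measure for which \eqref{proj} fails.
\end{corollary}

D\c{a}browski, Orponen, and Villa~\cite{DOV} proved \eqref{proj} for $q<1+\frac{n-1}{n-\alpha}$. That range is optimal for $\alpha\ge n-1$, and Corollary~\ref{C2} supplies the optimal range for the remaining $\alpha$.

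The sufficient conditions above are, to our knowledge, new except where they coincide with the cited ones. The examples are of the kind found in \cite{CDK} and \cite{DOV}, and we claim no novelty for them. We do not treat the endpoint exponents or the dimensions $n\le3$, and we do not determine $p_n(s)$ for the values $s<2$ omitted from Theorem~\ref{t3}.

The following conventions are in force. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on dimensions, exponents, and the set $T$. In any dimension, $P_{\le j}$ has multiplier $\chi(2^{-j}\xi)$, where $\chi$ is smooth, radial, equal to $1$ for $|\xi|\le1$, and zero for $|\xi|\ge2$. We set $P_j=P_{\le j}-P_{\le j-1}$, and $M$ is the Hardy-Littlewood maximal operator. Since $|Af|^r\le A(|f|^r)$ for $r\ge1$, a bound for $A$, $S_T$, or $M_T$ at one exponent implies it at all larger ones, so we may assume $p\le2$. By monotone convergence, bounds on $C_c$ extend to nonnegative lower semicontinuous functions.

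Proposition~\ref{p1} rests on slicing, as used by Dosidis and Grafakos~\cite{DG}, following Jeong and Lee~\cite{JL}, for multilinear spherical averages. There one freezes all inputs but one, and the slices carry a nonnegative power of $1-|y|^2$, which does no harm. Our operators are linear, but we can freeze variables similarly once we expand a power of the operator, or of its adjoint, as a multilinear form. For Theorem~\ref{t1} we freeze $k$ spheres and average a fractional power of the remaining factor over their intersection. The resulting bound can only increase under orthogonal projections of $\mu$. This reduces matters to the Radon transform on $\R^k$, where interpolation between $L^2$ and $L^\infty$ is sharp. For Theorem~\ref{t3} we freeze points instead of spheres. Multiple intersections of annuli were used earlier in \cite{KW}, \cite{CDK}, and \cite{HJ}. The averaging over projections goes back to Kaufman~\cite{Ka}, and the use of the Blaschke-Petkantschin formula for $L^p$ estimates to Drury~\cite{Dr}.

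\section*{The proof of Theorem~\ref{t1}}

For $1\le j\le N-2$ the slicing formula reads
\begin{equation}\label{slice}
\int_{\Sp^{N-1}}G\,d\sigma=\int_{\B^j}\int_{\Sp^{N-j-1}}G\big(y,\sqrt{1-|y|^2}\,\eta\big)\,d\sigma(\eta)\,(1-|y|^2)^{\frac{N-j-2}2}\,dy,
\end{equation}
where $\B^j$ is the unit ball of $\R^j$. The weight is at most $1$. We identify a vector $\ell=(b,a)\in\R\times\R^N$ with the affine function $\ell(\theta)=b+a\cdot\theta$.

\begin{prop}\label{p1}
Let $1\le j\le N-2$, $\delta>0$, and $\ell_1,\dots,\ell_j\in\R^{N+1}$. Then
\[
\sigma\big(\{\theta\in\Sp^{N-1}:\ |\ell_i(\theta)|\le\delta,\ 1\le i\le j\}\big)\lesssim\frac{\delta^j}{|\ell_1\wedge\dots\wedge\ell_j|}.
\]
\end{prop}

\begin{proof}
Write $(\ell_i(\theta))_{i\le j}=b+L\theta$, and let $s_1,\dots,s_j$ be the singular values of the $j\times N$ matrix $L$. We may assume that the set contains a point $\theta_0$. Since $|b+L\theta_0|\le\sqrt j\,\delta$, we have $bb^t\le2j\delta^2I+2LL^t$, and so
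\[
|\ell_1\wedge\dots\wedge\ell_j|^2=\det(bb^t+LL^t)\lesssim\prod_{i=1}^j(\delta+s_i)^2 .
\]
Every $\theta$ in the set satisfies $|L(\theta-\theta_0)|\le2\sqrt j\,\delta$. In an orthonormal basis of right singular vectors of $L$, its first $j$ coordinates therefore lie in a fixed box with sides $\lesssim\delta/(\delta+s_i)$. Now apply \eqref{slice}.
\end{proof}

Let $\mathcal Rh(e,r)$ be the integral of a function $h$ on $\R^k$ over the hyperplane $H_{e,r}=\{w:w\cdot e=r\}$, where $(e,r)\in\Sp^{k-1}\times\R$. The next estimate is essentially contained in \cite{DOV}. We write $\pi_\#\mu$ for the image of $\mu$ under $\pi$.

\begin{prop}\label{p2}
Let $k\ge2$, $k-1<\beta<k$, and $2\le q<1+\frac{k-1}{k-\beta}$. Let $\mu$ be a measure on $[-1,1]^N$ and $\pi:\R^N\to\R^k$ an orthogonal projection such that $\pi_\#\mu$ is $\beta$-dimensional. If $\phi\in C_c^\infty(\R^k)$ is a probability density and $h=\phi*\pi_\#(g\mu)$, then
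$\|\mathcal Rh\|_{L^q}\lesssim\|g\|_{L^q(\mu)}$, uniformly in $\phi$.
\end{prop}

\begin{proof}
Put $h_j=P_j\pi_\#(g\mu)$ for $j\ge1$. The Cauchy-Schwarz inequality gives $\|h_j\|_2^2\lesssim2^{j(k-\beta)}\|g\|^2_{L^2(\mu)}$. By Plancherel's theorem in $r$,
\begin{equation}\label{R2}
\|\mathcal Rh_j\|_2^2=C\int_{\R^k}|\widehat{h_j}(\xi)|^2|\xi|^{1-k}\,d\xi\lesssim2^{j(1-\beta)}\|g\|_{L^2(\mu)}^2 .
\end{equation}
Also $\mathcal Rh_j(e,r)=\int2^j\psi(2^j(r-e\cdot\pi z))g(z)\,d\mu(z)$ for a fixed Schwartz function $\psi$. The part of the support of $\pi_\#\mu$ in a slab of width $2^{-j}$ is covered by $O(2^{j(k-1)})$ balls of radius $2^{-j}$. Hence $\|\mathcal Rh_j\|_\infty\lesssim2^{j(k-\beta)}\|g\|_\infty$, and interpolation yields
\[
\|\mathcal Rh_j\|_q^q\lesssim2^{j[(k-\beta)(q-1)-(k-1)]}\|g\|_{L^q(\mu)}^q .
\]
The exponent is negative. The piece coming from $P_{\le0}$ has norm $\lesssim\|g\|_{L^1(\mu)}$. Convolution with $\phi$ does not increase any of these norms, so we may sum in $j$.
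\end{proof}

We come to the central estimate of the paper.

\begin{prop}\label{p3}
Let $1<\alpha\le N-3$, $k=\lceil\alpha\rceil$, and $k<q<q_*(\alpha)$. Let $\mu$ be $K$ times an $\alpha$-dimensional measure on $\Sp^N$. For $g\ge0$ and $\delta>0$ set
\[
F(\theta)=\frac1\delta\int_{\{\ell:\,|\ell(\theta)|\le\delta\}}g(\ell)\,d\mu(\ell),\qquad\theta\in\Sp^{N-1}.
\]
Then $\|F\|_{L^q(\Sp^{N-1})}\lesssim\log(2+1/\delta)\,K^{1/q'}\|g\|_{L^q(\mu)}$.
\end{prop}

\begin{proof}
By homogeneity we take $K=1$. The case $\delta\ge1$ follows from H\"older's inequality, so let $\delta<1$. Split $\Sp^N$ into $2N+2$ sets, on each of which a fixed coordinate has a fixed sign and the largest modulus. On one of them, divide $\ell$ by this coordinate. We get a vector $\ell_z$ with one coordinate equal to $1$ and the others forming a point $z\in[-1,1]^N$. The map $\ell\mapsto z$ is bi-Lipschitz. After changing $\delta$ and $\mu$ by bounded factors, we may thus regard $\mu$ as an $\alpha$-dimensional measure on $[-1,1]^N$ and replace $\ell$ by $\ell_z$. Note that
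\begin{equation}\label{vol}
|\ell_{z_1}\wedge\dots\wedge\ell_{z_j}|\ge V(z_1,\dots,z_j):=|(z_2-z_1)\wedge\dots\wedge(z_j-z_1)| .
\end{equation}

We first arrange for $\mu$ to have a good projection. Choose $\beta\in(k-1,\alpha)$ with $q<1+\frac{k-1}{k-\beta}$. Let $\pi:\R^N\to\R^k$ be a uniformly random orthogonal projection and put $I_\pi(z)=\int|\pi z-\pi z'|^{-\beta}d\mu(z')$. Since $\beta<\alpha\le k$,
\[
\mathbb E\,I_\pi(z)=C\int|z-z'|^{-\beta}\,d\mu(z')\le C_0\qquad\text{for all }z .
\]
So each $z$ lies in $G_\pi=\{I_\pi\le2C_0\}$ with probability at least $\frac12$, that is, $\mu\le2\,\mathbb E\,(\mu|_{G_\pi})$. By the definition of $G_\pi$, the measure $\pi_\#(\mu|_{G_\pi})$ gives mass at most $2C_0(2r)^\beta$ to any ball of radius $r$. As $F$ is linear and monotone in $\mu$, Minkowski's inequality allows us to assume that $\pi_\#\mu$ is $\beta$-dimensional for one fixed $\pi$.

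Let $\nu$ be the convolution of $g\mu$ with a smooth probability density supported in $B(0,\delta)$. Then $h=\pi_\#\nu$ is of the form in Proposition~\ref{p2}. Since $|\ell_z(\theta)-\ell_{z'}(\theta)|\le2|z-z'|$, we have
\[
F(\theta)\le\widetilde F(\theta):=\delta^{-1}\nu\big(\{z:|\ell_z(\theta)|\le3\delta\}\big).
\]
Write $q=k+\kappa$, so that $0<\kappa<1$. For a tuple $\vec z$ let $\Omega(\vec z\,)$ be the set of $\theta\in\Sp^{N-1}$ with $|\ell_{z_i}(\theta)|\le3\delta$ for all $i$. Expanding $k$ of the factors and applying H\"older's inequality on $\Omega(\vec z\,)$, $\vec z=(z_1,\dots,z_k)$, we find
\begin{align}
\int\widetilde F^q\,d\sigma&=\delta^{-k}\int\!\!\int_{\Omega(\vec z\,)}\widetilde F^\kappa\,d\sigma\,d\nu^k(\vec z\,)\notag\\
&\le\delta^{-k}\int\sigma(\Omega(\vec z\,))^{1-\kappa}\Big(\frac1\delta\int\sigma(\Omega(\vec z,z))\,d\nu(z)\Big)^\kappa d\nu^k(\vec z\,).\label{freeze}
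\end{align}
Since $k+1\le N-2$, Proposition~\ref{p1} applies with $j=k$ and with $j=k+1$. We have $V(\vec z,z)=V(\vec z\,)\dist(z,\aff\vec z\,)$, where $\aff$ denotes the affine span, and also $\Omega(\vec z,z)\subset\Omega(\vec z\,)$. Therefore, by \eqref{vol},
\[
\sigma(\Omega(\vec z\,))\lesssim\frac{\delta^k}{V(\vec z\,)},\qquad
\sigma(\Omega(\vec z,z))\lesssim\frac{\delta^k}{V(\vec z\,)}\,\frac{\delta}{\delta+\dist(z,\aff\vec z\,)} .
\]
Insert these bounds in \eqref{freeze}. The powers of $\delta$ cancel, and $\pi$ increases neither volumes nor distances. We obtain
\begin{equation}\label{down}
\int\widetilde F^q\,d\sigma\lesssim\int_{(\R^k)^k}\Big(\int_{\R^k}\frac{h(w)\,dw}{\delta+\dist(w,\aff\vec w\,)}\Big)^\kappa\,\frac{h(w_1)\cdots h(w_k)}{V(\vec w\,)}\,d\vec w .
\end{equation}

The affine Blaschke-Petkantschin formula \cite[Theorem 7.2.7]{SW} states that for measurable $G\ge0$
\[
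\int_{(\R^k)^k}G(\vec w\,)\,d\vec w=c_k\int_{\Sp^{k-1}}\int_\R\int_{(H_{e,r})^k}G(\vec w\,)V(\vec w\,)\,d\vec w\,dr\,d\sigma(e),
\]
with Lebesgue measure on each copy of $H_{e,r}$. So the right side of \eqref{down} equals
\[
c_k\int_{\Sp^{k-1}}\int_\R\mathcal Rh(e,r)^k\Big(\int_\R\frac{\mathcal Rh(e,r')\,dr'}{\delta+|r-r'|}\Big)^\kappa dr\,d\sigma(e).
\]
Here $r$ and $r'$ range over a bounded interval. By the inequalities of H\"older and Young, this is $\lesssim\log^\kappa(2+1/\delta)\|\mathcal Rh\|_q^q$. Proposition~\ref{p2} finishes the proof.
\end{proof}

The logarithm is removed by a standard $L^2$ argument; compare \cite{Mi} and \cite{Ob}. Define
\[
A^\delta f(c,t)=\frac1\delta\int_{\{y:\,||y-c|^2-t^2|\le\delta\}}|f(y)|\,dy .
\]

\begin{prop}\label{p4}
Let $n\ge4$, $\alpha>1$, and $1<p_0<p\le2$. Let $\mu$ be an $\alpha$-dimensional measure on $\R^n\times[1,2]$. Suppose that \eqref{main} holds with exponent $p_0$, or that
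\begin{equation}\label{ann}
\|A^\delta f\|_{L^{p_0}(\mu)}\lesssim\log^2(2+1/\delta)\|f\|_{p_0},\qquad0<\delta\le1 .
\end{equation}
Then there is $\varepsilon=\varepsilon(\alpha,p_0,p)>0$ such that
\begin{equation}\label{decay}
\|AP_jf\|_{L^p(\mu)}\lesssim2^{-\varepsilon j}\|f\|_p,\qquad j\ge1,
\end{equation}
and \eqref{main} holds with exponent $p$.
\end{prop}

\begin{proof}
Write $z=(c,t)$. For every $m$, the kernel of $AP_j$ satisfies
\begin{equation}\label{ker}
|K_j(z,y)|\le C_m2^j\big(1+2^j\big||y-c|-t\big|\big)^{-m}.
\end{equation}
Thus $|AP_jf|\lesssim\sum_{i=0}^j2^{-i}A^{2^{i-j}}f+Jf$, where $Jf(z)=\int(1+|y-c|)^{-n-1}|f(y)|\,dy$. The operator $J$ maps $L^r$ to $L^r(\mu)$ for all $r\ge1$. Under either hypothesis it follows that $\|AP_jf\|_{L^{p_0}(\mu)}\lesssim j^2\|f\|_{p_0}$.

Next consider $\Lambda(z,z')=\int K_j(z,y)\overline{K_j(z',y)}\,dy$. If $|t-t'|\le2|c-c'|\le20$, we use Plancherel's theorem, polar coordinates, and $|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-\frac{n-1}2}$ to get
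\[
|\Lambda(z,z')|\lesssim2^j(1+2^j|c-c'|)^{-\frac{n-1}2}\lesssim2^j(1+2^j|z-z'|)^{-\frac32}.
\]
Otherwise $||y-c|-t|+||y-c'|-t'|\gtrsim|z-z'|$ for all $y$, and \eqref{ker} gives $|\Lambda(z,z')|\lesssim2^j(1+2^j|z-z'|)^{-n-2}$. For $1<\beta<\min(\alpha,\frac32)$, Schur's test now shows that $\|AP_jf\|_{L^2(\mu)}^2\lesssim2^{j(1-\beta)}\|f\|_2^2$. Interpolation gives \eqref{decay}. Since $|AP_{\le0}f|\lesssim Jf$, summation gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose $q\in(k,q_*(\alpha))$ with $q'<p$. It suffices to verify \eqref{ann} for $p_0=q'$. The value $A^\delta f(c,t)$ depends only on $f$ in $B(c,3)$. Summing over unit cubes, we may assume that $\mu$ is supported in $[0,1]^n\times[1,2]$ and $f$ in a fixed ball.

Let $\theta(y)=(2y,|y|^2-1)/(1+|y|^2)\in\Sp^n$ be the inverse stereographic projection, and put $d=|c|^2-t^2$. Then
\[
\frac{|y-c|^2-t^2}{1+|y|^2}=\ell_{c,t}(\theta(y)),\qquad\ell_{c,t}=\Big(\frac{1+d}2,\,-c,\,\frac{1-d}2\Big).
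\]
The first and last coordinates of $\ell_{c,t}$ add up to $1$. So $|\ell_{c,t}|\ge\frac12$, and the map $(c,t)\mapsto\ell_{c,t}/|\ell_{c,t}|$ is bi-Lipschitz on $[0,1]^n\times[1,2]$. Transport $\mu$ and a function $g\ge0$ to $\Sp^{n+1}$ by this map. The adjoint of $A^\delta$ applied to $g$ is then at most $2F(\theta(y))$, where $F$ is the function of Proposition~\ref{p3} with $N=n+1$ and $2\delta$ in place of $\delta$. The Jacobian of $y\mapsto\theta(y)$ is comparable to $1$ on our ball, so \eqref{ann} follows by duality.
\end{proof}

\section*{The proof of Theorem~\ref{t2}}

We pass from measures to maximal functions by linearization, as in \cite{CDK}. The dyadic scales are then combined by the bootstrapping argument of Nagel, Stein, and Wainger~\cite{NSW}.

\begin{prop}\label{p5}
Let $1<p\le2$, and suppose that \eqref{decay} holds uniformly for all $\alpha$-dimensional measures on $\R^n\times[1,2]$. Then $S_T$ is bounded on $L^p(\R^n)$ whenever $\dim T<n-\alpha$.
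\end{prop}

\begin{proof}
Let $S_l$ be the part of $S_T$ with $2^l\le t\le2^{l+1}$. Given measurable functions $u:\R^n\to T$ and $t:\R^n\to[1,2]$, let $\mu$ be the image of Lebesgue measure under $x\mapsto(x+t(x)u(x),t(x))$. If this point lies within $r\le1$ of $(c_0,t_0)$, then $x$ lies within $Cr$ of $c_0-t_0T$. The set of such $x$ has measure $\lesssim r^\alpha$. So \eqref{decay} applies to a fixed multiple of $\mu$. Taking the supremum over the functions $u,t$ and rescaling, we get
\[
\|S_lP_{j-l}f\|_p\lesssim2^{-\varepsilon j}\|f\|_p,\qquad j\ge1,\quad l\in\mathbb Z .
\]
Since $T$ is bounded, we also have $S_lP_{\le-l}f\lesssim Mf$. In particular each $S_l$ is bounded on $L^p$.

Restrict $l$ to a finite set, and let $B<\infty$ be the norm of $\max_lS_l$ on $L^p$. The operator $\{f_l\}\mapsto\{S_lP_{j-l}f_l\}$ has norm $\lesssim2^{-\varepsilon j}$ on $L^p(\ell^p)$. It has norm $\lesssim B$ on $L^p(\ell^\infty)$, because $|P_{j-l}f_l|\lesssim M(\max_i|f_i|)$. Linearizing and interpolating, we see that its norm on $L^p(\ell^2)$ is $\lesssim2^{-\varepsilon jp/2}B^{1-p/2}$. Apply this to $f_l=(P_{j-l-1}+P_{j-l}+P_{j-l+1})f$, use the Littlewood-Paley inequality, and sum in $j$. The result is $B\lesssim1+B^{1-p/2}$. Thus $B$ is bounded independently of the finite set.
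\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $p>q_*(n-s)'$. By the continuity of $q_*$, there is $\alpha\in(1,n-s)$ with $p>q_*(\alpha)'$. Theorem~\ref{t1} and Propositions~\ref{p4} and~\ref{p5} show that $S_T$ is bounded on $L^p$.

We turn to necessity. Let $m$ be $\fl$ or $\fl+1$, so that $2\le m\le n-1$, and write $x=(x',x'')\in\R^m\times\R^{n-m}$. Let $0\le f\le1$ be continuous, equal to $1$ within distance $2\delta$ of $\Sp^{m-1}\times\{0\}$, and zero beyond distance $3\delta$. Then $\|f\|_p^p\lesssim\delta^{n-m+1}$.

Put $T'=\{u'\in\R^m:(u',0)\in T_s\}$. Suppose that $|x''|\le1$ and $\dist(x',-tT')\le\delta$, where $t=\sqrt{1+|x''|^2}$. These $x$ fill a set of measure $\gtrsim\delta^{\max(m-s,0)}$. For each of them there is $u\in T_s$ with $x+tu=(c',x'')$ and $|c'|\le\delta$. The sphere of radius $t$ about this point contains $(c'+\Sp^{m-1})\times\{0\}$, so $S_{T_s}f(x)\gtrsim\delta^{n-m}$. Letting $\delta\to0$, we see that boundedness on $L^p$ requires
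\[
p(n-m)+\max(m-s,0)\ge n-m+1 .
\]
The two values of $m$ give the two entries of the maximum in the theorem.
\end{proof}

\section*{The proof of Theorem~\ref{t3}}

In this section $\mu$ is an $(n-s)$-dimensional measure on $[0,1]^n\times[1,2]$, and all functions on $\R^n$ are supported in a fixed ball $B_0$ containing the corresponding spheres. For $z=(c,t)$ let $Q_z(y)=|y-c|^2-t^2$. Let $\psi(u)=\int\eta(\tau)e^{i\tau u}d\tau$ be the kernel of $P_0$ on $\R$, so that $\eta$ is smooth and supported in $\frac12\le|\tau|\le2$. For $\lambda=2,4,8,\dots$ set
\[
A_\lambda f(z)=\lambda\int f(y)\psi(\lambda Q_z(y))\,dy .
\]
Decomposing the Dirac mass on $\R$, we find for continuous $f$ that
\begin{equation}\label{sumlam}
|Af|\lesssim\|f\|_1+\sum_\lambda|A_\lambda f| .
\end{equation}
The next proposition is the $L^2$ estimate for spheres through one frozen point.

\begin{prop}\label{p6}
Let $y_1\in B_0$ and $\lambda^{-1}\le w\le\rho\lesssim1$. Suppose that $f$ is supported in $B(y_1,\rho)$ and within distance $w$ of a line through $y_1$. If $\rho>\lambda^{-1}$, suppose also that $f$ vanishes on $B(y_1,\rho/2)$. Then
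\[
\int\big|\psi(\lambda Q_z(y_1))A_\lambda f(z)\big|^2d\mu(z)\lesssim\lambda^{2-n}\,\frac{\lambda\rho\,(\lambda w)^{s-1}}{1+\lambda\rho^2}\,\|f\|_2^2 .
\]
\end{prop}

\begin{proof}
After a translation, $y_1=0$. Then $Q_z(y)=|y|^2-2c\cdot y+d$ with $d=Q_z(0)$, and $z\mapsto(c,d)$ is bi-Lipschitz. Put $b=\lambda d$. The substitution $\xi=\tau y$ gives $A_\lambda f(z)=G(c,b)$, where
\[
G(c,b)=\lambda\int e^{-2i\lambda c\cdot\xi}\,\Gamma_b(\xi)\,d\xi,\qquad
\Gamma_b(\xi)=\int\frac{\eta(\tau)}{|\tau|^n}\,e^{i\tau b}e^{i\lambda|\xi|^2/\tau}f(\xi/\tau)\,d\tau .
\]
The Fourier transform of $\psi(b)G(c,b)$ is supported in a box with sides comparable to $\lambda\rho,\lambda w,\dots,\lambda w,1$. A translate of the dual box has volume comparable to $(\lambda\rho)^{-1}(\lambda w)^{1-n}$. In the coordinates $(c,d)$ it has diameter $\lesssim(\lambda w)^{-1}$, so its $\mu$-measure is $\lesssim(\lambda w)^{s-n}$. Write $\psi(b)G(c,b)$ as its convolution with a Schwartz function adapted to the dual box. The Cauchy-Schwarz inequality and Plancherel's theorem in $c$ give
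\[
\int|\psi(b)G(c,b)|^2d\mu\lesssim\lambda\rho\,(\lambda w)^{s-1}\lambda^{2-n}\int_\R|\psi(b)|^2\|\Gamma_b\|_2^2\,db .
\]
It remains to show that
\begin{equation}\label{Gam}
\|\Gamma_b\|_2\lesssim(1+|b|)^2(1+\lambda\rho^2)^{-1/2}\|f\|_2 .
\end{equation}

For $\lambda\rho^2\le1$ this follows from Minkowski's inequality. Otherwise $f$ is supported in $\rho/2\le|y|\le\rho$. Write $\xi=R\theta$ with $|\theta|=1$, and note that only $R\le2\rho$ matters. The contribution of $\tau>0$ to $\Gamma_b(R\theta)$ is
\[
\int_{\rho/2}^\rho\eta_b(R/r)\,e^{i\lambda Rr}f(r\theta)\,\frac{dr}r,\qquad\eta_b(\tau)=\eta(\tau)\tau^{1-n}e^{i\tau b}.
\]
Fourier inversion in $\log\tau$ gives $\eta_b(\tau)=\int\tau^{iv}\zeta_b(v)\,dv$ with $\|\zeta_b\|_1\lesssim(1+|b|)^2$. This separates $R$ from $r$. For each $v$, Plancherel's theorem yields
\[
\int_0^{2\rho}\Big|\int_{\rho/2}^\rho e^{i\lambda Rr}f(r\theta)\frac{dr}{r^{1+iv}}\Big|^2R^{n-1}dR\lesssim\frac1{\lambda\rho^2}\int_0^\infty|f(r\theta)|^2r^{n-1}dr .
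\]
Integrating in $\theta$, and treating $\tau<0$ in the same way, we obtain \eqref{Gam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $m=\fl\in\{0,1\}$ and $\gamma=m+1-s\in(0,1]$. In both cases the hypothesis says that
\[
q_0:=(m+2)\Big(1+\frac1\gamma\Big)<n-\frac m2,
\]
and the assertion is that $p_n(s)'=n-\frac m2$. The hypothesis survives a small increase of $s$. By Propositions~\ref{p4} and~\ref{p5}, and summation over unit cubes, the upper bound will follow once we prove \eqref{main} for our measures $\mu$ when $2\le p'<n-\frac m2$.

Let $|f|\le\chi_E$ with $E\subset B_0$, and put $a=\lambda^{\frac m2-n}/|E|$. Expand $(A_\lambda f)^{m+2}$ as an integral over $y_1,\dots,y_{m+2}$. When $m=1$, this integral is, by symmetry, $6$ times the integral over the region
\begin{equation}\label{order}
|y_1-y_2|\ge|y_1-y_3|\ge|y_2-y_3|,
\end{equation}
and we consider only that region. Let $D$ be the distance from $y_{m+2}$ to the affine span of $y_1,\dots,y_{m+1}$. For $L=2,4,8,\dots$ let $U_L(z)$ be the part of the integral where $L/2<\lambda D\le L$, and let $U_1(z)$ be the part where $\lambda D\le1$. Only $O(\log\lambda)$ of these are nonzero. We claim that
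\begin{equation}\label{UL}
\|U_L\|_{L^1(\mu)}\lesssim(\lambda|E|)^{m+2}\min\big\{L^{-\gamma},\ (aL^{1-\gamma})^{1/2}\big\}.
\end{equation}

For the first bound we freeze all the points. We may assume that $L\ge2$ and $y_1=0$, and we use the coordinates $(c,d)$ above. Let $K\ge1$. If $|Q_z(y_i)|\le K/\lambda$ for all $i$, then $|d|\le K/\lambda$ and $\big|2c\cdot y_i-|y_i|^2\big|\le2K/\lambda$ for $i\ge2$. The smallest singular value of the matrix with rows $y_2,\dots,y_{m+2}$ is at least $D/\sqrt2$. Indeed, when $m=1$ the two singular values have product $|y_2|D$, and by \eqref{order} neither exceeds $\sqrt2\,|y_2|$. Hence $(c,d)$ lies within $CK/L$ of a fixed plane of dimension $n-m-1$. The set of such $z$ has $\mu$-measure $\lesssim(K/L)^\gamma$. Summing over dyadic $K$, we get
\[
\int\prod_{i=1}^{m+2}|\psi(\lambda Q_z(y_i))|\,d\mu(z)\lesssim L^{-\gamma},
\]
which gives the first bound.

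For the second bound we freeze $y_1,\dots,y_{m+1}$, at a cost of $(\lambda|E|)^{m+1}$. We apply the Cauchy-Schwarz inequality in $z$ and then Proposition~\ref{p6}, with $f$ restricted to the admissible set of $y_{m+2}$. When $m=0$ we take $w=\rho=L/\lambda$, and the fraction in Proposition~\ref{p6} is at most $L^s=L^{1-\gamma}$. When $m=1$ we bound $\psi(\lambda Q_z(y_2))$ by a constant and take $\rho=\max(|y_1-y_2|,\lambda^{-1})$ and $w=\min(L/\lambda,\rho)$. The support conditions hold by \eqref{order}, and the fraction is at most $\lambda^{1/2}L^{s-1}=\lambda^{1/2}L^{1-\gamma}$. In both cases the last variable contributes
\[
\big(\lambda^{2-n+\frac m2}L^{1-\gamma}|E|\big)^{1/2}=\lambda|E|\,(aL^{1-\gamma})^{1/2},
\]
and \eqref{UL} is proved.

A geometric mean with weights $\frac{1-\gamma}{1+\gamma}$ and $\frac{2\gamma}{1+\gamma}$ shows that the minimum in \eqref{UL} is at most $a^{\gamma/(1+\gamma)}$. Thus $\|A_\lambda f\|_{L^{m+2}(\mu)}\lesssim\lambda|E|\,a^{1/q_0}\log\lambda$. We also have the trivial bound $|A_\lambda f|\lesssim\lambda|E|$. Since $\mu$ has bounded mass and $p\le2$, it follows that for every $q\ge q_0$
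\[
\|A_\lambda f\|_{L^p(\mu)}\lesssim\lambda|E|\,a^{1/q}\log\lambda=\lambda^{1-(n-\frac m2)/q}\,|E|^{1/q'}\log\lambda .
\]
Choose $q$ with $\max(q_0,p')<q<n-\frac m2$. Split a general $f$ with $\|f\|_p=1$ over the sets $\{|f|\le1\}\cap B_0$ and $\{2^{i-1}<|f|\le2^i\}$, $i\ge1$. As $\sum_i2^{i(1-p/q')}<\infty$, we get $\|A_\lambda f\|_{L^p(\mu)}\lesssim\lambda^{-\varepsilon}$ for some $\varepsilon>0$. In view of \eqref{sumlam}, this proves \eqref{main}.

The lower bound $p_n(s)\ge\frac n{n-1}$ comes from $T=\{0\}$. For $s\ge1$ take $T=T_1$, and let $f$ be a bump function equal to $1$ on $[-\delta^{1/2},\delta^{1/2}]\times[-\delta,\delta]^{n-1}$ with $\|f\|_p^p\lesssim\delta^{n-1/2}$. Let $x=(x_1,x'')$ with $-1\le x_1\le0$ and $1\le|x''|\le2$. The sphere with center $(0,x'')$ and radius $|x''|$ is admissible for $x$, and it is tangent to the first axis at the origin. Hence $S_Tf(x)\gtrsim\delta^{n-3/2}$, which forces $p\ge\frac{2n-1}{2n-3}$.
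\end{proof}

\section*{The proofs of Corollaries~\ref{C1} and~\ref{C2}}

For Corollary~\ref{C1} we freeze one more sphere and apply Proposition~\ref{p3} on it.

\begin{proof}[Proof of Corollary~\ref{C1}]
Choose $\alpha\in(\frac53,n-s)$ and $q\in(\lceil\alpha\rceil,q_*(\alpha))$ with $p>1+\frac1q$. Then $\alpha\le n-3$. Also $(\alpha-2)q+1>0$, since $q<3$ when $\alpha\le2$. For measurable $u:\R^n\to T$, the image of Lebesgue measure under $x\mapsto x+u(x)$ is a bounded multiple of an $\alpha$-dimensional measure. By Proposition~\ref{p4}, localization, and duality, it suffices to prove that
\begin{equation}\label{unit}
\|F\|_{L^{q+1}(\R^n)}\lesssim\log^2(2+1/\delta)\|g\|_{L^{q+1}(\mu)},\qquad F(y)=\frac1\delta\int_{||y-c|^2-1|\le\delta}g(c)\,d\mu(c),
\end{equation}
for $g\ge0$, $0<\delta\le1$, and $\alpha$-dimensional measures $\mu$ on $[0,1]^n$.

Expanding one factor and using polar coordinates, we have
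\begin{equation}\label{one}
\int F^{q+1}dy\lesssim\int g(c_0)\sup_{|r^2-1|\le\delta}\int_{\Sp^{n-1}}F(c_0+r\theta)^q\,d\sigma(\theta)\,d\mu(c_0).
\end{equation}
Fix $c_0$ and $r\ge0$, and write $v=c-c_0$. Split $F=\sum_DF_D$ over $D=2^i\delta\lesssim1$. Here $F_\delta$ comes from $|v|\le\delta$, and for $D>\delta$ the term $F_D$ comes from $D/2<|v|\le D$.

Let $D>\delta$. If $c$ contributes to $F_D(c_0+r\theta)$, then $\big|2\theta\cdot v-|v|^2\big|\lesssim\delta$. This means that $|\ell_v(\theta)|\lesssim\delta/D$, where $\ell_v=(-|v|/2,\,v/|v|)$. The set of $v$ in our shell for which $\ell_v/|\ell_v|$ lies in a given ball of radius $\rho\le1$ is covered by $O(1/D)$ balls of radius $D\rho$. So Proposition~\ref{p3} applies with $N=n$, $K=CD^{\alpha-1}$, and $C\delta/D$ in place of $\delta$. It gives
\[
\int_{\Sp^{n-1}}F_D(c_0+r\theta)^q\,d\sigma(\theta)\lesssim\log^q(2+1/\delta)\,D^{(\alpha-1)(q-1)-q}\int_{|c-c_0|\le D}g(c)^q\,d\mu(c).
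\]
For $D=\delta$ the same bound follows from H\"older's inequality. We insert this in \eqref{one} and use $g(c_0)g(c)^q\le g(c_0)^{q+1}+g(c)^{q+1}$. The remaining integration contributes a factor $D^\alpha$, and we get
\[
\int F^{q+1}dy\lesssim\log^{2q}(2+1/\delta)\sum_DD^{(\alpha-2)q+1}\int g^{q+1}d\mu .
\]
The sum is bounded, so \eqref{unit} holds.

Let $m=\fl$. The condition on $s-m$ in the statement says that $q_*(n-s)=n+1-m$. For optimality, consider the spheres $\Sigma_1=2^{-1/2}\Sp^{m-2}\times\{0\}$ and $\Sigma_2=\{0\}\times2^{-1/2}\Sp^{n-m}$ in $\R^{m-1}\times\R^{n-m+1}$. Each unit sphere centered on $\Sigma_2$ contains $\Sigma_1$. If $f$ is a bump function on the $\delta$-neighborhood of $\Sigma_1$, then $\|f\|_p^p\lesssim\delta^{n-m+2}$, while $M_{T_s}f\gtrsim\delta^{n-m+1}$ on $\Sigma_2-T_m$. This set has positive measure, so boundedness requires $p\ge1+\frac1{n+1-m}$.
\end{proof}

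\begin{proof}[Proof of Corollary~\ref{C2}]
We may assume that $\mu$ is supported in $\B^n$ and that $q\ge2$. Let $k=\lceil\alpha\rceil$ and choose $q_1$ with $\max(q,k)<q_1<q_*(\alpha)$. Apply Proposition~\ref{p3} with $N=n+3$, exponent $q_1$, and $g=1$ to the normalizations of the functions $\ell_z(\theta)=z\cdot(\theta_1,\dots,\theta_n)-\theta_{n+1}$. By \eqref{slice}, the point $(\theta_1,\dots,\theta_{n+1})$ is uniformly distributed in $\B^{n+1}$. Keep only the points $\rho\,(e,r)$ with $\frac18\le\rho\le\frac14$, $e\in\Sp^{n-1}$, and $|r|\le2$. For $0<\delta\le1$ we obtain
\[
\int_{\Sp^{n-1}}\int_\R\big(\delta^{-1}\mu_e([r-\delta,r+\delta])\big)^{q_1}dr\,d\sigma(e)\lesssim\log^{q_1}(2+1/\delta).
\]
Hence $P_j\mu_e(r)$ has norm $\lesssim j$ in $L^{q_1}(\Sp^{n-1}\times\R)$ for $j\ge1$. The computation \eqref{R2}, carried out in $\R^n$, shows that its $L^2$ norm is $\lesssim2^{j(1-\alpha)/2}$. By H\"older's inequality the $L^q$ norms are summable, and \eqref{proj} follows.

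For optimality, first let $\mu$ be Lebesgue measure on $[0,1]^k\times\{0\}$. The directions $e$ whose first $k$ coordinates have modulus at most $\delta$ form a set of measure $\gtrsim\delta^k$. For these, $\mu_e$ is supported in an interval of length $\lesssim\delta$. The integral in \eqref{proj} is therefore $\gtrsim\delta^{k+1-q}$, which forces $q\le k+1$. If $\alpha<k$, let $\mu$ be instead the natural measure on $T_\alpha$. When the first $k-1$ coordinates of $e$ have modulus at most $\delta$, the support of $\mu_e$ has measure $\lesssim\delta^{k-\alpha}$. The integral is then $\gtrsim\delta^{k-1-(k-\alpha)(q-1)}$, which forces $q\le1+\frac{k-1}{k-\alpha}$.
\end{proof}

\end{document}
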